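# Time discounting under uncertainty with indivisible outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koopmans' characterization of exponential discounting and its extensions to uncertainty assume a connected space of outcomes. We remove this assumption. On an arbitrary set of outcomes, finite or not, continuity, stationarity, time separability and the absence of jumps in preferences characterize discounted utility. The last condition cannot be dropped, and it holds whenever the discount factor is at least 1/2. Under uncertainty we characterize discounted expected utility and Choquet discounted expected utility, with no richness assumption on the states. If there are three disjoint non-null events, strong stationarity makes time separability redundant. With two prizes, the axioms other than the absence of jumps force expected utility exactly when the discount factor is at least 1/2.

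## 1 Introduction

Many decisions that unfold over time and under uncertainty concern indivisible outcomes. In a given year a worker is employed or not, a firm holds a licence or not, and a patient is in one of a few health states. Dynamic discrete choice models and finite Markov decision problems commonly assume that the decision maker (DM) evaluates a random stream $h=(h_0,h_1,\dots)$ of such outcomes by

$$V(h)=\mathbb E_P\Big[\sum_{t\ge0}\beta^t u(h_t)\Big].\tag{1}$$

The standard foundations of this formula do not cover these applications. Koopmans (1960, 1972) and Bleichrodt, Rohde and Wakker (2008) derive its deterministic version on a connected outcome space. Kochov (2015) showed that time can replace lotteries in the study of uncertainty. Building on his work, Bastianello and Faro (2019), henceforth BF, derived (1) and its Choquet generalization from stationarity axioms. Both papers keep connectedness.

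The assumption is central to these proofs. They adjust consumption in a few periods until an exact indifference is reached, and then apply additive conjoint measurement. With finitely many outcomes no such adjustment is available, and on finite sets separability does not imply additivity (Kraft, Pratt and Seidenberg, 1959).

We show that no structure on outcomes is needed. To see what takes its place, consider a firm that compares two licensing arrangements.

| | year 0 | year 1 | year 2 | … |
|---|---|---|---|---|
| this year only | licence | none | none | … |
| from next year on | none | licence | licence | … |

Suppose the firm weakly prefers the second. Then the future can make up for any loss in the present, and the ranking of infinite streams has no jumps, although there are only two outcomes.

Theorem 1 shows that, in the absence of jumps, continuity, stationarity and time separability characterize discounted utility on any set of outcomes. Theorem 2 characterizes (1) in the same generality, so that outcomes and states may both be finite. Theorem 3 shows that time separability can be deleted when there are three disjoint non-null events. Theorem 4 characterizes the Choquet model. Examples mark the limits of these results.

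The main step is a rigidity theorem (Proposition A.1). Suppose that finitely many increasing maps shrink and cover an interval, and that their compositions of equal length never cross. Then a single change of scale makes all the maps affine with a common slope. That slope is the discount factor.

Two earlier papers are closest to ours. Kettering and Kochov (2021) prove that, with discrete consumption, a continuous stationary utility has convex range if the agent is patient enough. They deduce that the parameters of a given model of endogenous discounting are unique. The idea that patience can stand in for connectedness is theirs, and our Lemmas A.3 and A.4 are versions of their results. Our contribution is the existence of the representation. (A related working paper, Kochov (2013), was not available to us.) Mackenzie (2019) represents qualitative probabilities with atoms under third-order atom-swarming. When dates are read as states, his theorem applies to streams of two outcomes that are separable over every set of dates. For geometric weights it requires $\beta\ge3/4$. We allow any number of outcomes, separate only the past from the future, and reach the threshold $1/2$.

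In other related work, Bastianello and Vergopoulos (2024) obtain the analogue of (1) from the divisibility of continuous time. Bommier, Kochov and Le Grand (2019) study stationarity under uncertainty without time separability, on a connected space. Our counting argument borrows from the construction of Haar measure and from the constant-slope models of Parry (1966) and Milnor and Thurston (1988).

Section 2 sets up the framework. Sections 3, 4 and 5 treat discounted utility, discounted expected utility and the Choquet model, and Section 6 concludes. The proofs are in the Appendix.

## 2 Framework and Mathematical Preliminaries

The set of outcomes $X$ is arbitrary. Information about the state $\omega\in\Omega$ is described by an increasing sequence of algebras $(\mathcal F_t)_{t\ge0}$ with $\mathcal F_0$ trivial. Put $\mathcal F=\bigcup_t\mathcal F_t$.

Let $K\subset X$ be a finite set and $\mathcal A\subset\mathcal F$ a finite algebra. We write $\mathcal H(\mathcal A,K)$ for the set of sequences $h=(h_t)$ in which each $h_t:\Omega\to K$ is measurable for both $\mathcal A$ and $\mathcal F_t$. This set is a product of finite sets and carries the compact product topology. The set of *acts* $\mathcal H$ is the union of these sets, and $\mathcal D=\bigcup_K K^\infty$ is the set of deterministic acts. This is the setting of Kochov (2015) and BF with the discrete topology on $X$.

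A *block* $p$ is a finite, possibly empty, sequence of outcomes or random outcomes, and $|p|$ is its length. We write $(p,f)$ for $p$ followed by the sequence $f$, and $x^n$, $x^\infty$ for repetitions of $x$. The relation $\succsim$ is always complete, transitive and non-trivial.

A *capacity* is a monotone function $v:\mathcal F\to[0,1]$ with $v(\emptyset)=0$ and $v(\Omega)=1$. It is *convex* if $v(A\cup B)+v(A\cap B)\ge v(A)+v(B)$ for all $A,B$. Probabilities are finitely additive. If $z$ takes the values $z_1\ge\dots\ge z_n$ on a partition $A_1,\dots,A_n$, its Choquet integral is

$$\int z\,dv=\sum_i z_i\,\big[v(A_1\cup\dots\cup A_i)-v(A_1\cup\dots\cup A_{i-1})\big].$$

Let $u:X\to\mathbb R$ be non-constant and let $\beta\in(0,1)$. We call $(u,\beta)$ *patient* if every finite subset of $X$ lies in a finite set $K$ on which the values $u_1<\dots<u_k$ of $u$ satisfy

$$u_{i+1}-u_i\le\frac{\beta}{1-\beta}(u_k-u_1)\qquad\text{for all }i<k.\tag{2}$$

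This holds for every $u$ if $\beta\ge1/2$. It holds for every $\beta$ if $u(X)$ is an interval, as in the connected theory. If $u(X)$ consists of $k$ equally spaced values, it holds exactly when $\beta\ge1/k$.

## 3 The deterministic setting: Discounted Utility

In this section $\succsim$ is defined on $\mathcal D$.

**P.1** (*Continuity*) For every finite $K$ and every $d'\in\mathcal D$, the sets $\{d\in K^\infty:d\succsim d'\}$ and $\{d\in K^\infty:d'\succsim d\}$ are closed.

**P.2** (*Stationarity*) For all $x,d,d'$: $d\succsim d'$ if and only if $(x,d)\succsim(x,d')$.

**P.3** (*Time Separability*) For all $d,d'$ and all deterministic blocks $p,q$ of equal length: $(p,d)\succsim(q,d)$ if and only if $(p,d')\succsim(q,d')$.

A *jump* in $K^\infty$ is a pair $d\succ d'$ in $K^\infty$ with no element of $K^\infty$ strictly between them.

**P.4** (*No Jumps*) Every finite subset of $X$ lies in a finite set $K$ such that $K^\infty$ has no jump.

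When $X$ is finite, P.4 says only that between two strictly ranked streams there is a third.

**Theorem 1.** *A preference on $\mathcal D$ satisfies P.1–4 if and only if it is represented by*

$$U(d)=\sum_{t\ge0}\beta^tu(d_t)$$

*for a patient pair $(u,\beta)$. The factor $\beta$ is unique and $u$ is unique up to a positive affine transformation.*

The comparison made by the firm in the Introduction gives a version that is easier to test.

**P.4′** (*Patience*) If $x^\infty\succ y^\infty$, then $(y,x^\infty)\succsim(x,y^\infty)$.

**Corollary 1.** *On any set $X$, postulates P.1–3 and P.4′ characterize discounted utility with $\beta\in[1/2,1)$ and $u$ any non-constant function. If $X$ has two elements, P.1–3 alone characterize discounted utility.*

The next example shows that P.4 cannot be dropped in general.

**Example 1.** Let $X=\{0,1,2\}^2$, with outcomes written $(a,b)$. Let $r(b,a)$ be the rank of the pair $(b,a)$ in the list

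$$(0,0),\ (1,0),\ (0,1),\ (0,2),\ (1,1),\ (2,0),\ (2,1),\ (1,2),\ (2,2).$$

Order streams $((a_t,b_t))_t$ lexicographically by $(a_0,r(b_0,a_1),r(b_1,a_2),\dots)$. This order is continuous. It satisfies P.2 and P.3 because $r$ is strictly increasing in each argument.

Streams of the form $((0,b),(a,0),(0,0)^\infty)$ are ranked by $r(b,a)$. Discounted utility would therefore give an additive representation $B(b)+A(a)$ of $r$. But $r(0,1)>r(1,0)$, $r(1,2)>r(2,1)$ and $r(2,0)>r(0,2)$, and the three corresponding inequalities add up to $0>0$.

On connected spaces it is enough to impose P.3 on blocks of length two. Here no bound on the length suffices.

**Example 2.** Let $X=\{0,1\}$ and $k\ge3$, and let $\gamma\in(1/2,1)$ solve $1+\gamma+\dots+\gamma^{k-1}=2$. Let $W$ be the bounded solution of

$$W(0,d)=W(d)/2,\qquad W(1,d)=1-\gamma+\gamma W(d).$$

It is continuous with range $[0,1]$, so the preference it represents satisfies P.1, P.2 and P.4. At $\gamma=1/2$, distinct blocks of equal length are strictly ranked, independently of the continuation. Since $\gamma\to1/2$ as $k\to\infty$, P.3 holds up to any prescribed length once $k$ is large.

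Yet P.3 fails. The blocks $(1,0^k)$ and $(0,1^k)$ both give $1-\gamma$ when followed by $0^\infty$. Replacing $0^\infty$ by $1^\infty$ adds $\gamma2^{-k}$ to the first value and $\gamma^k/2$ to the second.

## 4 Uncertainty and Discounted Expected Utility

Now $\succsim$ is defined on $\mathcal H$. Each axiom applies whenever all the sequences it mentions are acts.

**Continuity (C).** For all $\mathcal A$, $K$ and $g\in\mathcal H$, the sets $\{h\in\mathcal H(\mathcal A,K):h\succsim g\}$ and $\{h\in\mathcal H(\mathcal A,K):g\succsim h\}$ are closed.

**Monotonicity (M).** If $h(\omega)\succsim g(\omega)$ for every $\omega$, then $h\succsim g$.

**No Jumps (NJ).** The restriction of $\succsim$ to $\mathcal D$ satisfies P.4.

**Strong Stationarity (SS).** For all blocks $p,q$ of any lengths: $(p,f)\succsim(p,g)$ if and only if $(q,f)\succsim(q,g)$.

**Time Separability (TS).** For all blocks $p,q$ of equal length: $(p,f)\succsim(q,f)$ if and only if $(p,g)\succsim(q,g)$.

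BF state (SS) only for the case in which $q$ is $p$ followed by one random outcome. The two forms are equivalent: insert the entries of $q$ one by one in front of $p$, and then delete the entries of $p$ one by one. Our (TS) is stronger than theirs, since blocks may be long and random.

**Theorem 2.** *A preference on $\mathcal H$ satisfies (C), (M), (NJ), (SS) and (TS) if and only if it is represented by (1) for a probability $P$ on $\mathcal F$ and a patient pair $(u,\beta)$. Both $P$ and $\beta$ are unique, and $u$ is unique up to a positive affine transformation.*

An event is *null* if any two acts that coincide outside it are indifferent.

**Theorem 3.** *Suppose that $\mathcal F$ contains three pairwise disjoint non-null events. Then (C), (M), (NJ) and (SS) imply (TS), and hence the representation of Theorem 2.*

In this case stationarity and monotonicity yield additivity over both dates and states. Without (NJ) the conclusion fails, even if the DM discounts deterministic streams exponentially.

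**Example 3.** Let $X=\{0,1\}$, $\Omega=\{R,B,G\}$, and $\mathcal F_t=2^\Omega$ for $t\ge1$. Fix $\beta<1/2$ and put $\varepsilon=(1-2\beta)/6$. Let $\nu(S)=|S|/3-\varepsilon$ if $S$ is one of $\{B\},\{G\},\{R,B\},\{R,G\}$, and let $\nu(S)=|S|/3$ otherwise. Define

$$V(h)=\sum_t\beta^t\nu(\{h_t=1\}).$$

Axioms (C), (SS) and (TS) are immediate. For (M), suppose that $h\ne g$ and $h(\omega)\succsim g(\omega)$ for all $\omega$. Let $t$ be the first date with $h_t\neq g_t$. In a state where they differ at $t$, the discounted sum of $h$ exceeds that of $g$ by at least $\beta^t(1-2\beta)/(1-\beta)$. Hence

$$V(h)-V(g)\ge\frac{\beta^t}{1-\beta}\Big(\frac{1-2\beta}{3}-\varepsilon\Big)>0.$$

This DM strictly prefers a bet on $R$ to a bet on $B$, and a bet on $\{B,G\}$ to a bet on $\{R,G\}$. These are Ellsberg's (1961) choices.

With two prizes, therefore, (C), (M), (SS) and (TS) force expected utility when $\beta\ge1/2$, and they fail to do so for every $\beta<1/2$.

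## 5 Comonotonic Stationarity and Choquet Discounted Expected Utility

As BF point out, (SS) ignores the hedging that one period can provide for another. Following their use of Schmeidler's (1989) idea, we restrict the axioms to comparisons that involve no hedging. Acts $h,g$ are *comonotonic* if there are no states $\omega,\omega'$ with $h(\omega)\succ h(\omega')$ and $g(\omega')\succ g(\omega)$.

**Comonotonic Stationarity (CS).** The equivalence in (SS) holds whenever its four acts are pairwise comonotonic.

**Comonotonic Time Separability (CTS).** The equivalence in (TS) holds whenever its four acts are pairwise comonotonic.

**Theorem 4.** *A preference on $\mathcal H$ satisfies (C), (M), (NJ), (CS) and (CTS) if and only if it is represented by*

$$V(h)=\int\sum_{t\ge0}\beta^tu(h_t)\,dv$$

*for a capacity $v$ on $\mathcal F$ and a patient pair $(u,\beta)$. Both $v$ and $\beta$ are unique, and $u$ is unique up to a positive affine transformation.*

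Here comonotonicity refers to whole acts. The axiom of BF instead concerns the insertion, after a deterministic block, of a random outcome that is comonotonic with each later one. With indivisible outcomes, their axiom and P.3 do not suffice.

**Example 4.** Take two states, revealed at date 1, and $X=\{0,1\}$. Map each act to $z=\sum_t2^{-t-1}h_t\in[0,1]^2$. Let $T_pz$ be the vector obtained when a deterministic block $p$ is prefixed. Let $\Delta$ be the open triangle $z_2<\frac12<z_1<z_2+\frac12$. The triangles $T_p\Delta$ are pairwise disjoint. Choose a smooth $\eta\neq0$ supported in $\Delta$, with partial derivatives bounded by $1/4$, and evaluate acts by

$$J(z)=\frac{z_1+z_2}{2}+\sum_p2^{-|p|}\eta(T_p^{-1}z).$$

Axioms (C), (M), (NJ) and P.3 hold. Inserting a constant outcome preserves rankings, since $J(T_xz)=x/2+J(z)/2$. If one state does at least as well as the other at every date, binary expansions show that $z$ lies in none of the triangles, so $J(z)$ is the mean. These two facts give the axiom of BF. Bets would force a Choquet representation to use the uniform probability, and $J$ is not the mean.

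### 5.1 Uncertainty Aversion

The following axiom is a special case of the Pessimistic Stationarity of BF. It says that a random outcome is at least as welcome before a random future as before its certainty equivalent.

**Pessimism (P).** If $p$ and $d$ are deterministic and $(p,f)\sim(p,d)$, then $(p,y,f)\succsim(p,y,d)$ for every random outcome $y$.

**Proposition 1.** *In the representation of Theorem 4, (P) holds if and only if $v$ is convex.*

In that case $V$ is the minimum of the discounted expected utilities over the core of $v$ (Schmeidler, 1986).

## 6 Conclusions

Exponential discounting, subjective probability and Choquet expectation can be derived in discrete time without lotteries, divisible goods or a divisible state space. The only richness required is that preferences have no jumps. For a DM with $\beta\ge1/2$ this is automatic.

We have considered acts with finitely many outcomes, which is no restriction when $X$ is finite. Two questions remain open. We do not know whether P.3 can replace (TS) in Theorem 2 when there are two, but not three, disjoint non-null events. Nor have we extended Kochov's maxmin theorem to general sets of priors.

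## Appendix

### A rigidity theorem

Let $I$ be a non-degenerate compact interval and $K$ a finite set. For $x\in K$, let $T_x:I\to I$ be continuous and strictly increasing. For $p\in K^m$ put $T_p=T_{p_0}\circ\dots\circ T_{p_{m-1}}$, and call $T_p(I)$ a *cell of level $m$*.

**Proposition A.1.** *Suppose that*

1. *the cells of level 1 cover $I$;*
2. *the largest length of a cell of level $m$ tends to $0$;*
3. *if $|p|=|q|$, the sign of $T_p(s)-T_q(s)$ does not depend on $s$.*

*Then there are a continuous strictly increasing $\Phi:I\to\mathbb R$, a number $\beta\in(0,1)$ and constants $c_x$ such that $\Phi\circ T_x=c_x+\beta\Phi$ for all $x\in K$.*

*Proof.* Take $I=[0,1]$. The cells of each level cover $I$, and every non-degenerate subinterval contains a cell. By condition 3, no cell lies in the interior of another cell of the same level.

*Step 1: counting.* Call a set *$n$-separated* if no cell of level $n$ contains two of its points. Let $N_n(E)\le|K|^n$ be the largest size of an $n$-separated subset of $E$. For $r\le s\le t$,

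$$N_n[r,t]\le N_n[r,s]+N_n[s,t]\le N_n[r,t]+1.\tag{3}$$

For the second inequality, join separated subsets of $[r,s]$ and $[s,t]$ after deleting the largest point of the first. The result is separated.

We claim that for every closed interval $E\subset I$ and every $p\in K^m$,

$$\tfrac12N_n(E)\le N_{n+m}(T_pE)\le N_n(E).\tag{4}$$

The map $T_p$ sends cells of level $n$ to cells of level $n+m$. So the preimage of an $(n+m)$-separated set is $n$-separated, which gives the upper bound.

For the lower bound, let $s_1<\dots<s_k$ be an $n$-separated subset of $E$. A cell $C$ of level $n$ that contains $s_i$ lies strictly between $s_{i-1}$ and $s_{i+1}$. A cell of level $n+m$ containing $T_ps_{i-1}$ and $T_ps_{i+1}$ would thus contain the cell $T_pC$ in its interior, which is impossible. Hence $T_ps_1,T_ps_3,\dots$ is $(n+m)$-separated.

*Step 2: the discount factor.* Put $M_n=N_n(I)$. By condition 2, $M_n\to\infty$. Let $s_1<s_2<\cdots$ be an $m$-separated set of size $M_m$.

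By maximality, every point of $I$ shares a cell of level $m$ with some $s_i$. The cells through a given $s_i$ are covered by two of them. So $2M_m$ cells of level $m$ cover $I$, and (4) gives

$$M_{n+m}\le2M_mM_n.$$

Next, choose cells of level $m$ containing $s_1,s_3,\dots$. They are pairwise disjoint, and there are at least $M_m/2$ of them. By (3) and (4), whenever $M_n\ge4$,

$$M_{n+m}\ge\frac{M_m}{2}\Big(\frac{M_n}{2}-1\Big)\ge\frac{M_mM_n}{8}.$$

The sequence $2M_n$ is submultiplicative, so $\lambda=\lim M_n^{1/n}$ exists and $\lambda^n\le2M_n$. If $M_n\ge4$, then $M_{kn}\ge8(M_n/8)^k$ for all $k$, so $\lambda^n\ge M_n/8$. In particular $\lambda>1$. With $\beta=1/\lambda$ we obtain

$$\tfrac12\le\beta^nM_n\le8\qquad\text{for all large }n.$$

*Step 3: the scale.* Let $\operatorname{Lim}$ be a Banach limit, that is, a positive shift-invariant linear extension of the limit to bounded sequences. Define

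$$\Phi(t)=\operatorname{Lim}_n\beta^nN_n[0,t].$$

Then $\Phi(0)=0$ and $\Phi(1)\ge1/2$. By (3), $\Phi(t)-\Phi(s)=\operatorname{Lim}_n\beta^nN_n[s,t]$ for $s\le t$. Shift invariance and (4) now give

$$\tfrac12\beta^{|p|}\big(\Phi(t)-\Phi(s)\big)\le\Phi(T_pt)-\Phi(T_ps)\le\beta^{|p|}\big(\Phi(t)-\Phi(s)\big).\tag{5}$$

So the increment of $\Phi$ over a cell of level $m$ is positive and at most $\beta^m\Phi(1)$. Every interval contains a cell, so $\Phi$ is strictly increasing. At every level, a small enough one-sided neighbourhood of any point lies in a single cell, so $\Phi$ is continuous.

*Step 4: removing the factor $1/2$.* Put $S_p=\Phi\circ T_p\circ\Phi^{-1}$ on $I'=\Phi(I)$. By (5), $S_p$ is bi-Lipschitz and $\beta^{-|p|}S_p'\in[1/2,1]$ almost everywhere. Define, almost everywhere,

$$\rho(s)=\inf_q\beta^{-|q|}S_q'(s)\in[1/2,1],$$

where $q$ ranges over all blocks. Bi-Lipschitz maps and their inverses preserve null sets, so the chain rule applies almost everywhere to $S_q\circ S_p$. Taking the infimum over $q$ gives

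$$\rho(s)\le\rho(S_ps)\,\beta^{-|p|}S_p'(s)\le\rho(S_ps)\qquad\text{a.e.}\tag{6}$$

Suppose that, for some $c$, the set $B=\{\rho\ge c\}$ and its complement both have positive measure. By (6), $S_p(B)\subset B$ up to a null set. By (5), $B$ then occupies a fraction at least $|B|/(2|I'|)$ of every interval $S_p(I')$. Arbitrarily short intervals of this form contain any given point. This contradicts Lebesgue's density theorem at a density point of the complement of $B$.

Hence $\rho$ is almost everywhere equal to a positive constant. Then (6) gives $S_x'=\beta$ almost everywhere. Since $S_x$ is Lipschitz, it is affine with slope $\beta$. ∎

### Proof of Theorem 1

A continuous, complete and transitive relation on a second countable space has a continuous representation (Debreu, 1964). Under P.1, let $W$ be one on $K^\infty$. Its range is compact, so it is an interval exactly when $K^\infty$ has no jump. Call $K$ *regular* if this range is a non-degenerate interval $I$. Under P.4, every finite set lies in a regular set.

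We repeatedly use the following fact. If $W$ is a continuous map from a compact space onto a subset of $\mathbb R^n$ and $\theta\circ W$ is continuous, then $\theta$ is continuous.

If $K$ is regular and P.2 holds, the formula

$$T_x(W(d))=W(x,d)\tag{7}$$

therefore defines continuous strictly increasing maps of $I$. They satisfy condition 1 of Proposition A.1, since every stream has the form $(x,d)$. They satisfy condition 2, since $W$ is uniformly continuous.

**Lemma A.2.** *Let $K$ be finite. Suppose that a preference on $K^\infty$ satisfies P.2 and P.3, and has a continuous representation $W$ whose range is a non-degenerate interval. Then $\Phi(W(d))=\sum_t\beta^tu(d_t)$ for some continuous strictly increasing $\Phi$, some $u$ and some $\beta\in(0,1)$.*

*Proof.* P.3 is condition 3 for the maps (7). Proposition A.1 gives $\Phi(W(x,d))=c_x+\beta\Phi(W(d))$. Put $u(x)=c_x$ and iterate, using that $\Phi\circ W$ is bounded. ∎

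**Lemma A.3.** *Let $U(d)=\sum_t\beta^tu(d_t)$ map $K^\infty$ onto an interval $I$ of length $L>0$. Let $\theta:I\to\mathbb R$ be continuous, non-decreasing and non-constant, with $\theta(U(d))=\sum_t\gamma^t\phi(d_t)$ for some $\phi$ and some $\gamma\in(0,1)$. Then $\gamma=\beta$ and $\theta$ is affine.*

*Proof.* Let $L'>0$ be the total increment of $\theta$. Each cell of level $m$ has length $\beta^mL$, and $\theta$ increases over it by $\gamma^mL'$. So $\theta$ is strictly increasing.

At almost every point $\theta$ has a finite derivative. Computed along the cells containing that point, the derivative equals $\lim_m(\gamma/\beta)^mL'/L$. Hence $\gamma\le\beta$. The same argument for $\theta^{-1}$ gives $\beta\le\gamma$.

Thus $\theta'=L'/L$ almost everywhere, and monotonicity gives $\theta(t)-\theta(s)\ge(t-s)L'/L$ for $s<t$. Equality holds for the endpoints of $I$, so it holds for all $s<t$. ∎

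**Lemma A.4.** *Assume P.1 and P.2. Let $K=\{x_1,\dots,x_k\}$, $b=x_1$ and $a=x_k$. Suppose that $a^\infty\succsim d\succsim b^\infty$ for all $d\in K^\infty$, and that $(x_i,a^\infty)\succsim(x_{i+1},b^\infty)$ for all $i<k$. Then $K^\infty$ has no jump.*

*Proof.* Put $E_p=[W(p,b^\infty),W(p,a^\infty)]$. Given $s\in E_p$, take the least $i$ with $s\le W(p,x_i,a^\infty)$. The hypothesis and P.2 give $s\in E_{(p,x_i)}$. So for any $s\in[W(b^\infty),W(a^\infty)]$ there is a stream $d$ with $s\in E_p$ for each of its initial blocks $p$. By continuity, $W(d)=s$. ∎

Suppose that discounted utility represents $\succsim$ on $K^\infty$, and list $K$ by increasing utility. If (2) holds, Lemma A.4 shows that there is no jump. If (2) fails between consecutive outcomes $x_i$ and $x_{i+1}$, then $(x_{i+1},b^\infty)\succ(x_i,a^\infty)$ is a jump. So under discounted utility, P.4 is equivalent to patience of $(u,\beta)$. As P.1–3 are plainly necessary, this proves necessity.

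For sufficiency, Lemma A.2 gives a pair $(u_K,\beta_K)$ for each regular $K$. Fix one regular set $K_0$ and outcomes $x_0,x_1\in K_0$ with $x_1^\infty\succ x_0^\infty$. For regular $K\supset K_0$, normalize $u_K(x_0)=0$ and $u_K(x_1)=1$.

By Lemma A.3, the pairs of two nested regular sets agree on the smaller one. Any two regular sets lie in a third. The pairs therefore define a single $(u,\beta)$, which represents $\succsim$ on $\mathcal D$ and is patient by the previous equivalence. Uniqueness also follows from Lemma A.3. ∎

### Proof of Corollary 1

Assume P.1–3. Write $x\succsim_0y$ if $(x,d)\succsim(y,d)$, a condition that does not depend on $d$. If $d_t\succsim_0d'_t$ for all $t$, replace the entries of $d'$ by those of $d$ one at a time. By P.2 each step is a weak improvement, and P.1 gives $d\succsim d'$.

Let $a$ and $b$ be $\succsim_0$-best and $\succsim_0$-worst in a finite set $K$. Then $a^\infty\succsim d\succsim b^\infty$ on $K^\infty$. If $a^\infty\sim b^\infty$, there is no jump. Otherwise P.4′ gives, for all $x,y\in K$,

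$$(x,a^\infty)\succsim(b,a^\infty)\succsim(a,b^\infty)\succsim(y,b^\infty),$$

and Lemma A.4 applies. So P.4 holds and Theorem 1 applies. Under discounted utility, P.4′ says that $\beta\ge1/2$.

If $X=\{a,b\}$ and P.4′ fails, then $(a,b^\infty)\succ(b,a^\infty)$. By P.2 the order is lexicographic, and any $\beta<1/2$ represents it. ∎

### A reduction to finitely many states

Assume (C), (M), (NJ) and (CS). Deterministic acts are comonotonic with all acts, so P.1, P.2 and P.4 hold on $\mathcal D$. By (M), $\succsim$ is non-trivial on $\mathcal D$.

Fix a regular set $K$, an outcome $b\in K$, and a continuous representation $W:K^\infty\to I$ onto an interval $I$. Fix a finite algebra $\mathcal A\subset\mathcal F_\tau$ with atoms $1,\dots,n$. Identify $Y=K^n$ with the set of $\mathcal A$-measurable random outcomes in $K$. For every $f\in Y^\infty$, the sequence $(b^\tau,f)$ is an act. Put

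$$w(f)=\big(W(f(1)),\dots,W(f(n))\big).$$

The map $w$ is continuous and onto $I^n$. A block $p\in Y^m$ acts on $I^n$ coordinatewise through (7), so that $w(p,f)=T_pw(f)$. The *boxes* $Q_p=T_p(I^n)$ of level $m$ cover $I^n$, and their diameters tend to $0$ as $m\to\infty$.

**Lemma A.5.** *There is a continuous non-decreasing $J:I^n\to I$ with $J(s\mathbf 1)=s$ such that:*

- *$(b^\tau,f)\succsim(b^\tau,g)$ if and only if $J(w(f))\ge J(w(g))$;*
- *every $h\in\mathcal H(\mathcal A,K)$ is indifferent to some $d\in K^\infty$, and $J(w(h))=W(d)$.*

*Proof.* Given $f$, consider the set of $d\in K^\infty$ with $(b^\tau,d)\succsim(b^\tau,f)$ and the set with the reverse preference. Both are closed by (C) and non-empty by (M). Their images under $W$ are closed and cover $I$, so they meet. Hence $(b^\tau,f)\sim(b^\tau,d)$ for some $d$, and we put $J(w(f))=W(d)$.

By (M) and P.2, $J$ is well defined and non-decreasing, and $J(s\mathbf 1)=s$. By (C), $J\circ w$ is continuous, so $J$ is continuous.

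The same argument gives $d\sim h$ for $h\in\mathcal H(\mathcal A,K)$. The acts $h$, $d$, $(b^\tau,h)$ and $(b^\tau,d)$ are pairwise comonotonic by P.2. So (CS) gives $(b^\tau,h)\sim(b^\tau,d)$. ∎

### Proof of Theorem 4

Write $U(f)=\sum_t\beta^tu(f_t)$ for the statewise discounted utility.

*Necessity.* Axioms (C) and (M) are clear, and (NJ) follows from Theorem 1. Given four pairwise comonotonic acts, order the atoms of a common finite algebra by the sum of their discounted utilities. All four utilities are monotone in this order, so $V$ evaluates all four with the same probability $\pi$. Then

$$V(p,f)-V(p,g)=\beta^{|p|}\mathbb E_\pi[U(f)-U(g)],$$

and likewise for $q$. This gives (CS). If $|p|=|q|$, the continuation cancels from $V(p,f)-V(q,f)$ and from $V(p,g)-V(q,g)$. This gives (CTS).

*Sufficiency.* Theorem 1 gives a patient pair $(u,\beta)$, normalized by $u(x_0)=0$ and $u(x_1)=1$. Apply the reduction with $x_0,x_1\in K$ and $W=U$. Then $I\supset[0,1]$, and $T_p$ is multiplication by $\beta^{|p|}$ followed by a translation.

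Fix an ordering of the atoms, labelled so that its cone is $\Gamma=\{z_1\ge\dots\ge z_n\}$. Let $\Gamma^\circ$ be the intersection of $I^n$ with the interior of $\Gamma$. This set is convex, and its closure is $\Gamma\cap I^n$. Call $p$ and $Q_p$ *inner* if $Q_p\subset\Gamma$.

For large $m$, every box of level $m$ that meets a given closed segment of $\Gamma^\circ$ is inner. Hence:

$(*)$ Every closed segment in $\Gamma^\circ$ splits into finitely many consecutive closed segments, each contained in an inner box.

*Step 1: an auxiliary preference.* All acts $(b^\tau,p,f)$ with $p$ inner are pairwise comonotonic. By (CS), the preference on $Y^\infty$ represented by $f\mapsto J(T_pw(f))$ is the same for every inner $p$. Extensions of inner blocks are inner, so this preference satisfies P.2. By (CTS) it satisfies P.3.

Its representation is continuous, and its range is the interval $J(Q_p)$. If this interval were a point, $J$ would be constant on each inner box. By $(*)$ and continuity it would be constant on $\Gamma\cap I^n$, contrary to $J(s\mathbf 1)=s$.

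Lemma A.2 therefore applies with the outcome set $Y$. It gives a continuous non-decreasing function $G=\Phi\circ J\circ T_p$ on $I^n$ with $G(w(f))=\sum_t\gamma^t\phi(f_t)$. The function $s\mapsto G(s\mathbf 1)$ is non-constant, because the extremes of $G$ are attained on the diagonal. Lemma A.3 gives $\gamma=\beta$. Thus for every $q\in Y^m$,

$$G(T_qz)-G(T_qz')=\beta^m\big(G(z)-G(z')\big).\tag{8}$$

*Step 2: $G$ is affine.* A subinterval of $I$ of length at most $\beta^m|I|$ is covered by two cells of level $m$, since each cell that meets it contains one of its endpoints. So a segment of that length parallel to an axis is covered by two boxes of level $m$. By (8), $G$ varies along it by at most $2\beta^m(\max G-\min G)$. Hence $G$ is Lipschitz.

By Rademacher's theorem, $G$ is differentiable at some interior point $z^*$. Let $\pi$ be its gradient there. Apply (8) to boxes $Q_q$ that contain $z^*$, and let $m\to\infty$. The left side is $\beta^m\pi\cdot(z-z')+o(\beta^m)$. Therefore

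$$G(z)-G(z')=\pi\cdot(z-z')\qquad\text{for all }z,z'\in I^n.$$

The vector $\pi$ is non-negative and non-zero. Rescale it so that its entries sum to 1.

*Step 3: $J$ is linear on the cone.* On every inner box, $J$ and $z\mapsto\pi\cdot z$ induce the same order. By $(*)$, $J(z)=J(z')$ whenever $z,z'\in\Gamma^\circ$ and $\pi\cdot z=\pi\cdot z'$.

Now let $z\in\Gamma\cap I^n$ and $s=\pi\cdot z$, and fix $z^\circ\in\Gamma^\circ$. The previous sentence applies to $(1-\varepsilon)z+\varepsilon z^\circ$ and $(1-\varepsilon)s\mathbf 1+\varepsilon z^\circ$. Letting $\varepsilon\to0$ gives $J(z)=J(s\mathbf 1)=\pi\cdot z$.

*Step 4: the capacity.* Put $v(A)=J(1_A)$ for $A\in\mathcal A$. This is a capacity on $\mathcal A$. For each ordering of the atoms, Step 3 gives $v(\{1,\dots,i\})=\pi_1+\dots+\pi_i$. Hence $J(z)=\int z\,dv$ on $I^n$. By Lemma A.5, $V$ represents $\succsim$ on $\mathcal H(\mathcal A,K)$.

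For $t\ge\tau$, consider the act that pays $x_1$ on $A$ at date $t$ and $x_0$ otherwise. Any deterministic stream indifferent to it has utility $\beta^tv(A)$. So $v(A)$ is determined by the preference, and does not depend on $\mathcal A$, $K$ or $\tau$. Any two events lie in a common finite algebra, and any two acts lie in a common $\mathcal H(\mathcal A,K)$ with $K$ regular. Thus $v$ is a capacity on $\mathcal F$, it is unique, and $V$ represents $\succsim$ on $\mathcal H$. Uniqueness of $(u,\beta)$ comes from Theorem 1. ∎

### Proof of Theorem 2

Necessity follows as above, with $\pi=P$. For sufficiency, repeat the proof of Theorem 4 with $\Gamma=\mathbb R^n$. Every block is now inner, and (SS) and (TS) justify Step 1 without any comonotonicity. Step 3 gives $J(z)=\pi\cdot z$ on all of $I^n$. So $v$ is additive on every finite subalgebra of $\mathcal F$, and is a probability. ∎

### Proof of Theorem 3

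Fix the four acts in an instance of (TS). Choose $\mathcal A$ containing the three non-null events, and a regular $K$. Take them large enough that $\mathcal H(\mathcal A,K)$ contains the four acts, as well as pairs of acts witnessing that the three events are non-null.

The reduction did not use time separability, so it applies. Take $I=[0,1]$. By (SS),

$$J\circ T_p\ \text{ and }\ J\ \text{ induce the same order on }I^n,\text{ for every block }p.\tag{9}$$

*Step 1: each coordinate is either irrelevant or strictly monotone.* Suppose that $J$ is constant on a non-degenerate segment parallel to axis $i$. Write coordinate $i$ first. The segment crosses some small box from one face to the opposite face. By (9), $J(0,c)=J(1,c)$ for some $c\in I^{n-1}$.

Let $q$ be any block of length $m$ for the other $n-1$ coordinates. By (9) and monotonicity, $J(\cdot,T_qc)$ is constant on every cell of level $m$, and hence on $I$. The points $T_qc$ are dense in $I^{n-1}$. So $J$ does not depend on coordinate $i$.

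Each of the three events contains an atom on which $J$ depends. After discarding the irrelevant coordinates, we may assume that $n\ge3$ and that $J$ is strictly increasing in each coordinate.

*Step 2: coordinate independence.* Fix a coordinate, write it first, and put $J_t=J(t,\cdot)$. We show that $J_t$ and $J_{t'}$ induce the same order on $I^{n-1}$.

Every level set $\Lambda$ of $J_t$ is connected. Indeed, let $c$ move along the segment between two points of $\Lambda$. The broken line from $\mathbf 0$ through $c$ to $\mathbf 1$ meets $\Lambda$ in exactly one point, and this point depends continuously on $c$.

Suppose first that $t=T_r(0)$ and $t'=T_{r'}(0)$ with $r,r'\in K^m$. By (9), $J_t$ and $J_{t'}$ induce the same order on each box of level $m$ in $I^{n-1}$. So $J_{t'}$ takes finitely many values on $\Lambda$, and is therefore constant on it. Every level set meets the diagonal, along which both functions are strictly increasing. The two orders thus coincide.

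Such pairs $(t,t')$ are dense in $I^2$. For general $t,t'$, it follows that $J_t(c)>J_t(c')$ implies $J_{t'}(c)\ge J_{t'}(c')$. Raising $c'$ slightly shows that the last inequality is strict. By symmetry in $t$ and $t'$, the orders coincide.

*Step 3: additivity.* We use the theorem of Debreu (1960); see also Wakker (1989, Chapter III). It concerns a continuous weak order on a product of at least three intervals, each of which matters. If the ranking of two vectors never depends on the value of a coordinate that they share, the order has a continuous additive representation. This representation is unique up to additive constants and a common positive factor.

Let $G(z)=\sum_iG_i(z_i)$ be such a representation of the order induced by $J$. By (9), $G\circ T_y$ is another one for each $y\in Y$. Hence

$$G_i\circ T_{y(i)}=\beta_yG_i+\text{constant}\qquad\text{for every }i.$$

For each $i$, this equation determines $\beta_y$ from $y(i)$ alone. Since there are at least two coordinates, $\beta_y$ equals a constant $\beta$. Consequently

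$$G(w(p,f))=c(p)+\beta^{|p|}G(w(f))$$

for constants $c(p)$. For blocks of equal length, the comparison of $(p,f)$ with $(q,f)$ is that of $c(p)$ with $c(q)$, whatever $f$ is. This is (TS). ∎

### Proof of Proposition 1

The indifference $(p,f)\sim(p,d)$ means that $\int U(f)\,dv=U(d)$. If $v$ is convex, the Choquet integral is superadditive (Schmeidler, 1986). So

$$\int\big(u(y)+\beta U(f)\big)\,dv\ge\int u(y)\,dv+\beta U(d),$$

which is (P).

Conversely, let $A,B\in\mathcal F_\tau$ and $p=x_0^\tau$. Using only the outcomes $x_0$ and $x_1$, choose $y$ with $u(y)=1_A$ and $f$ with $U(f)=1_B$. Since $U(\mathcal D)\supset[0,1]$, there is $d$ with $U(d)=v(B)$. Then (P) gives

$$(1-\beta)v(A)+\beta v(A\cup B)+\beta v(A\cap B)=\int(1_A+\beta1_B)\,dv\ge v(A)+\beta v(B).$$

This is convexity. ∎

## References

Bastianello, L. and Faro, J. H. (2019). Time discounting under uncertainty. arXiv:1911.00370. Revised as: Choquet expected discounted utility, *Economic Theory* 75 (2023), 1071–1098.

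Bastianello, L. and Vergopoulos, V. (2024). Discounted subjective expected utility in continuous time. arXiv:2403.15319.

Bleichrodt, H., Rohde, K. I. M. and Wakker, P. P. (2008). Koopmans' constant discounting for intertemporal choice: a simplification and a generalization. *Journal of Mathematical Psychology* 52, 341–347.

Bommier, A., Kochov, A. and Le Grand, F. (2019). Ambiguity and endogenous discounting. *Journal of Mathematical Economics* 83.

Debreu, G. (1960). Topological methods in cardinal utility theory. In *Mathematical Methods in the Social Sciences, 1959*. Stanford University Press.

Debreu, G. (1964). Continuity properties of Paretian utility. *International Economic Review* 5.

Ellsberg, D. (1961). Risk, ambiguity, and the Savage axioms. *Quarterly Journal of Economics* 75.

Kettering, J. and Kochov, A. (2021). Consumption smoothing and discounting in infinite-horizon, discrete-choice problems. *Mathematics of Operations Research*, doi:10.1287/moor.2021.1195.

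Kochov, A. (2013). Geometric discounting in discrete, infinite-horizon choice problems. Working paper.

Kochov, A. (2015). Time and no lotteries: an axiomatization of maxmin expected utility. *Econometrica* 83.

Koopmans, T. C. (1960). Stationary ordinal utility and impatience. *Econometrica* 28.

Koopmans, T. C. (1972). Representation of preference orderings over time. In *Decision and Organization*. North-Holland.

Kraft, C. H., Pratt, J. W. and Seidenberg, A. (1959). Intuitive probability on finite sets. *Annals of Mathematical Statistics* 30.

Mackenzie, A. (2019). A foundation for probabilistic beliefs with or without atoms. *Theoretical Economics* 14, 709–778.

Milnor, J. and Thurston, W. (1988). On iterated maps of the interval. In *Dynamical Systems*, Lecture Notes in Mathematics 1342. Springer.

Parry, W. (1966). Symbolic dynamics and transformations of the unit interval. *Transactions of the American Mathematical Society* 122.

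Schmeidler, D. (1986). Integral representation without additivity. *Proceedings of the American Mathematical Society* 97.

Schmeidler, D. (1989). Subjective probability and expected utility without additivity. *Econometrica* 57.

Wakker, P. P. (1989). *Additive Representations of Preferences*. Kluwer.
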